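\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\BB}{\mathbb{B}}

\title[Maximal ideals for actions on $C(X)$-algebras]{An elementary proof of the
maximal ideal correspondence for actions on $C(X)$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amrutam, Hirshberg and Seth showed that when $C(X)\rtimes_{\alpha,r}\Gamma$ is
simple, the maximal ideals of a twisted reduced crossed product of a unital
$C(X)$-algebra $A$ by $\Gamma$ correspond to the maximal $\Gamma$-invariant
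ideals of $A$. We give a short proof from textbook facts. It consists of one
lemma on extreme points, applied twice, and needs neither injective envelopes
nor any previous characterization of simplicity.
\end{abstract}

\maketitle

Throughout, $X$ is a nonempty compact Hausdorff space and $A$ is a unital
$C(X)$-algebra, by which we mean a $C^*$-algebra whose center contains $C(X)$ as
a unital subalgebra. A discrete group $\Gamma$, of any cardinality, acts on $A$
by $\alpha\colon\Gamma\to\aut(A)$, with $\alpha_s(C(X))=C(X)$ for all $s$, and
$\omega\colon\Gamma\times\Gamma\to\mathbb{T}$ is a normalized $2$-cocycle.
Ideals are closed and two-sided, and maximal ones are required to be proper. We
give a new proof of the following result of Amrutam, Hirshberg and Seth
\cite[Theorem~1]{AHS}. The case of a one-point space goes back to
\cite[Theorem~7.1]{BKKO} and \cite[Theorem~1.1]{BryderKennedy}.

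\begin{theorem}\label{main}
Assume that $C(X)\rtimes_{\alpha,r}\Gamma$ is simple, and put
$B=A\rtimes_{\alpha,\omega,r}\Gamma$. For a $\Gamma$-invariant ideal $I$ of $A$,
with induced action $\tilde\alpha$ on $A/I$, and for an ideal $J$ of $B$, put
\[
\iota(I)=\ker\bigl(B\to (A/I)\rtimes_{\tilde\alpha,\omega,r}\Gamma\bigr),
\qquad \res(J)=J\cap A .
\]
Then $\iota$ and $\res$ are mutually inverse bijections between the maximal
$\Gamma$-invariant ideals of $A$ and the maximal ideals of $B$. In particular,
$B$ is simple exactly when $0$ and $A$ are the only $\Gamma$-invariant ideals
of $A$.
\end{theorem}

The proof in \cite{AHS} works with Hamana's $\Gamma$-injective envelope
$C(\partial_F(\Gamma,X))$ of $C(X)$. It quotes Kawabe's theorem that the action
on $\partial_F(\Gamma,X)$ is free \cite[Theorem~3.4]{Kawabe} and Naghavi's
theorem on contracting measures on that space \cite[Theorem~A]{Naghavi}. It then
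averages states by the generalized probability measures of \cite{AU}, and
transfers ideals to and from the crossed product of
$A\otimes_{C(X)}C(\partial_F(\Gamma,X))$. For countable groups one could start
instead from the characterizations of simplicity by averaging \cite{AU} or by
stabilizers \cite{BrayKennedy}, but these rest on \cite{Kawabe} as well.

The proof below uses none of these tools. We take a minimal closed invariant set
with convex fibers in the product of $X$ with the space of means on $\Gamma$,
and consider the set $Y$ of extreme points of its fibers. Lemma~\ref{states}
moves a state to any point of $Y$. Applied to a state coming from the canonical
expectation, it shows that the action on $Y$ is topologically free. Applied to a
state annihilating a proper ideal of $B$, it shows that the expectation of this
ideal is not dense in $A$. The theorem is a formal consequence.

The individual steps have precedents. The convexity argument in
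Lemma~\ref{states} is that of Furstenberg and Glasner; see
\cite[Theorem~III.2.3]{GlasnerBook}, and \cite{GlasnerRIM} for the setting over
a base space. A matrix convex analogue is in \cite[Section~7]{KS}.
Lemma~\ref{free} is our substitute for Kawabe's theorem. Its proof adapts the
argument with quasi-regular representations in \cite[Section~3]{BKKO}, where $X$
is a point, and uses a relation familiar from \cite{AS} and
\cite[Section~2]{Kawabe}. The idea of extending a state and concentrating it at
a boundary point, so that its nontrivial Fourier coefficients vanish, is found
in \cite{BKKO,Haagerup,AU,AHS}. Our contribution is to obtain both halves of the
proof from one lemma about $Y$. This space need not be universal, Stonean or
even compact, and no crossed product by it is ever formed.

We write $\alpha_s(f)=f\circ s^{-1}$ for $f\in C(X)$, and $\ev_x$ for evaluation
at $x$. From now on, $C(X)\rtimes_{\alpha,r}\Gamma$ is assumed to be simple.
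Then $X$ is minimal: for a nonempty closed invariant set $Z\subseteq X$, the
restriction homomorphism $C(X)\rtimes_{r}\Gamma\to C(Z)\rtimes_r\Gamma$ must be
injective, so $Z=X$.

\subsection*{Crossed Products}
The irreducible representations of $A$ separate its elements, and $C(X)$ acts by
a character in each of them. Hence $A$ has a faithful representation on a direct
sum $\bigoplus_{x\in X}H_x$ of $A$-invariant subspaces, where $f\in C(X)$ acts
on $H_x$ as the scalar $f(x)$. We realize $B$ in the associated regular
representation, which is faithful. It acts on
$H_B=\bigoplus_{t\in\Gamma,\,x\in X}\delta_t\otimes H_x$ by
\begin{equation}\label{regular}
a\lambda_s(\delta_t\otimes\xi)
=\omega((st)^{-1},s)\,\delta_{st}\otimes\alpha_{(st)^{-1}}(a)\xi .
\end{equation}

For any of our reduced crossed products, $E$ stands for the canonical
conditional expectation, which annihilates $a\lambda_s$ for $s\neq e$. It is
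faithful, satisfies $E(\lambda_sb\lambda_s^*)=\alpha_s(E(b))$, and commutes with
passing from $A$ to $A/I$. Therefore, for every invariant ideal $I$ of $A$,
\begin{equation}\label{iota}
\iota(I)=\{b\in B: E(b^*b)\in I\}
\qquad\text{and}\qquad \iota(I)\cap A=I .
\end{equation}

\subsection*{Means and Extreme Points}
Besides the Hahn--Banach and Krein--Milman theorems, we use two classical facts.
\begin{enumerate}
\item[(a)] A Radon probability measure on a compact convex subset $C$ of a
Hausdorff locally convex space has a barycenter in $C$. If the barycenter is an
extreme point of $C$, the measure is the point mass there
\cite[Propositions~1.1 and~1.4]{Phelps}.
\item[(b)] If a discrete group $\Lambda$ has a left invariant mean, there is a
net of unit vectors $\xi_i\in\ell^2(\Lambda)$ with
$\|\lambda_s\xi_i-\xi_i\|\to0$ for all $s\in\Lambda$ \cite[Theorem~2.6.8]{BO}.
\end{enumerate}

Let $M$ be the state space of $\ell^\infty(\Gamma)$, with the weak$^*$ topology
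and the action $(sm)(h)=m(h(s\,\cdot))$. We let $\Gamma$ act diagonally on
$X\times M$.

\begin{definition}
A set $K\subseteq X\times M$ is \emph{admissible} if it is nonempty, closed and
$\Gamma$-invariant, and each fiber $K_x=\{m\in M:(x,m)\in K\}$ is convex.
\end{definition}

The set $X\times M$ is admissible and, by compactness, so is the intersection of
a chain of admissible sets. Using Zorn's lemma, we fix a minimal admissible set
$K$. It projects onto $X$, because $X$ is minimal, and so we may regard $C(X)$
as a subalgebra of $C(K)$. Put
\[
Y=\{(x,m)\in K: m\text{ is an extreme point of }K_x\},
\]
with the relative topology. This set is invariant, and it is nonempty by the
Krein--Milman theorem.

\begin{example}
If $\Gamma$ has an invariant mean $m$, one can take $K=Y=X\times\{m\}$.
Lemma~\ref{free} then becomes the classical statement that an action of an
amenable group with simple crossed product is topologically free (see
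\cite{AS}).
\end{example}

\subsection*{States and Ideals}
By a \emph{covariant pair} on a Hilbert space $H$ we mean a unital
$*$-homomorphism $\pi\colon C(K)\to\BB(H)$ together with unitaries
$(u_s)_{s\in\Gamma}$ such that $\pi(f)u_s=u_s\pi(f\circ s)$ for all $f$ and $s$.
We do not ask that $\pi$ be faithful or that $s\mapsto u_s$ be multiplicative.

\begin{lemma}\label{states}
Let $(\pi,u)$ be a covariant pair on $H$, and let $V\subseteq\BB(H)$ satisfy
$u_s^*Vu_s\subseteq V$ for all $s\in\Gamma$. Suppose that some state on $\BB(H)$
vanishes on $V$ and is multiplicative on $\pi(C(X))$. Then for every $y\in Y$
there is a state $\psi$ on $\BB(H)$ which vanishes on $V$ and satisfies
\begin{equation}\label{point}
\psi(\pi(f)T)=\psi(T\pi(f))=f(y)\psi(T)
\qquad (f\in C(K),\ T\in\BB(H)).
\end{equation}
\end{lemma}

\begin{proof}
Let $S$ be the set of pairs $(x,\psi)$, where $x\in X$ and $\psi$ is a state on
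$\BB(H)$ with $\psi|_V=0$ and $\psi\circ\pi|_{C(X)}=\ev_x$. It is nonempty and
compact, it has convex fibers over $X$, and it is preserved by the maps
$(x,\psi)\mapsto(sx,\psi(u_s^*\cdot u_s))$.

For $(x,\psi)\in S$, the measure on $K$ representing $\psi\circ\pi$ is
concentrated on $\{x\}\times K_x$, so it has a barycenter $\beta(\psi)\in K_x$.
Explicitly, $\beta(\psi)(h)=\psi(\pi(\hat h))$ for $h\in\ell^\infty(\Gamma)$,
where $\hat h\in C(K)$ is the function $(z,m)\mapsto m(h)$. This formula shows
that $\beta$ is continuous and affine, and that
$\beta(\psi(u_s^*\cdot u_s))=s\beta(\psi)$. Thus
$\{(x,\beta(\psi)):(x,\psi)\in S\}$ is an admissible subset of $K$, and by
minimality it is all of $K$.

Given $y=(x,m)\in Y$, choose $(x,\psi)\in S$ with $\beta(\psi)=m$. As $m$ is
extreme in $K_x$, fact~(a) gives $\psi\circ\pi=\ev_y$. In particular
$\psi(\pi(|f-f(y)|^2))=0$, and \eqref{point} follows from the Cauchy--Schwarz
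inequality.
\end{proof}

\begin{lemma}\label{free}
For each $s\neq e$, the open set $\{y\in Y: sy\neq y\}$ is dense in $Y$.
\end{lemma}

\begin{proof}
Define a covariant pair on $\ell^2(Y)$ by $\pi(f)\delta_y=f(y)\delta_y$ and
$u_t\delta_y=\delta_{ty}$. Here $u$ is a representation of $\Gamma$, so
$\sigma(f\lambda_t)=\pi(f)u_t$ defines a representation $\sigma$ of the full
crossed product $C(X)\rtimes_\alpha\Gamma$.

We first check that $\sigma$ vanishes on the kernel $N$ of the quotient map onto
$C(X)\rtimes_{\alpha,r}\Gamma$. Fix $y=(x,m)\in Y$, and let $\Lambda$ be its
stabilizer. A choice of right coset representatives gives a
$\Lambda$-equivariant map $\Gamma\to\Lambda$, which carries $m$ to an invariant
mean on $\Lambda$. Take $\xi_i\in\ell^2(\Lambda)\subseteq\ell^2(\Gamma)$ as
in~(b). The regular representation $\rho$ induced from $\ev_x$, given by
$\rho(f\lambda_t)\delta_g=f(tgx)\delta_{tg}$, vanishes on $N$. Since $\Lambda$
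fixes $x$,
\[
\langle\rho(f\lambda_t)\xi_i,\xi_i\rangle\longrightarrow
f(x)1_\Lambda(t)=\langle\sigma(f\lambda_t)\delta_y,\delta_y\rangle
\qquad(f\in C(X),\ t\in\Gamma).
\]
By linearity and density, the convergence holds on the whole full crossed
product. Evaluating at $b^*b$ for $b\in N$, we get $\sigma(b)\delta_y=0$. As $y$
was arbitrary, $\sigma(N)=0$.

Hence $\sigma$ descends to $C(X)\rtimes_{\alpha,r}\Gamma$, and by simplicity it
embeds this algebra in $\BB(\ell^2(Y))$. For any $x\in X$, the state
$\ev_x\circ E$ therefore extends to a state on $\BB(\ell^2(Y))$. The extension
is multiplicative on $\pi(C(X))$ and vanishes on $V=\{u_t:t\neq e\}$, so
Lemma~\ref{states} applies.

Suppose now that $s\neq e$ fixes every point of $U\cap Y$, where $U\subseteq K$
is an open neighborhood of some $y\in Y$. Take $f\in C(K)$ vanishing outside $U$
with $f(y)=1$. Then $u_s\pi(f)=\pi(f)$, and the state $\psi$ which
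Lemma~\ref{states} provides at $y$ satisfies
\[
0=\psi(u_s)=\psi(u_s\pi(f))=\psi(\pi(f))=1 ,
\]
which is absurd.
\end{proof}

\begin{prop}\label{proper}
Every proper ideal $J$ of $B$ is contained in $\iota(I)$ for some proper
$\Gamma$-invariant ideal $I$ of $A$.
\end{prop}

\begin{proof}
Since $E$ is an equivariant $A$-bimodule map, $I=\overline{E(J)}$ is an
invariant ideal of $A$, and $J\subseteq\iota(I)$ by \eqref{iota}. Suppose that
$I=A$. Then $E(J)$ contains an invertible element, so there is $b\in J$ with
$E(b)=1$. Approximating $b-1\in\ker E$, we find a finite set
$F\subseteq\Gamma\smallsetminus\{e\}$ and elements $a_s\in A$ with
\begin{equation}\label{approx}
\Bigl\|\,b-1-\sum_{s\in F}a_s\lambda_s\Bigr\|<1 .
\end{equation}
A finite intersection of dense open sets is dense, so by Lemma~\ref{free} there
is $y\in Y$ such that $sy\neq y$ for all $s\in F$.

For each $x\in X$, pick a point $k_x\in K$ lying over $x$; no continuity is
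required. For $f\in C(K)$, let $\pi(f)\in\BB(H_B)$ act on $\delta_t\otimes H_x$
as the scalar $f(tk_x)$. By \eqref{regular}, the algebra $A$ preserves
$\delta_t\otimes H_x$, a function $f\in C(X)$ acts there as $f(tx)$, and
$\lambda_s$ maps this space onto $\delta_{st}\otimes H_x$. It follows that
$\pi(C(K))$ commutes with $A$, that $\pi(f)=f$ for $f\in C(X)$, and that
$(\pi,\lambda)$ is a covariant pair.

Extend a character of the image of $C(X)$ in $B/J$ to a state on $B/J$, pull it
back to $B$, and extend again to $\BB(H_B)$. The resulting state shows that
Lemma~\ref{states} applies with $V=J$. Let $\psi$ be the state it provides at
$y$. For $s\in F$, choose $f\in C(K)$ with $f(y)=1$ and $f(sy)=0$. By
\eqref{point},
\[
\psi(a_s\lambda_s)=\psi(\pi(f)a_s\lambda_s)
=\psi(a_s\lambda_s\pi(f\circ s))=f(sy)\psi(a_s\lambda_s)=0 .
\]
Since also $\psi(b)=0$, the state $\psi$ takes the value $-1$ on the element in
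\eqref{approx}, whose norm is less than $1$. This contradiction shows that $I$
is proper.
\end{proof}

It remains to deduce the correspondence.

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{iota}, the map $\iota$ preserves inclusions and properness, and
$\res\circ\iota$ is the identity.

Let $I$ be a maximal invariant ideal of $A$, and let $J\supseteq\iota(I)$ be a
proper ideal of $B$. Proposition~\ref{proper} gives a proper invariant ideal
$I'$ with $J\subseteq\iota(I')$. Intersecting with $A$ yields $I\subseteq I'$.
Hence $I=I'$ and $J=\iota(I)$, so $\iota(I)$ is maximal.

Conversely, let $J$ be a maximal ideal of $B$. By Proposition~\ref{proper} and
maximality, $J=\iota(I)$ for a proper invariant ideal $I$, and necessarily
$I=\res(J)$. If $I'\supseteq I$ is a proper invariant ideal, then $\iota(I')$ is
a proper ideal containing $J$, so $\iota(I')=J$ and $I'=I$. Thus $\res(J)$ is a
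maximal invariant ideal and $\iota(\res(J))=J$.

The statement about simplicity follows because $\iota(0)=0$.
\end{proof}

\end{document}
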